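# The optimal convergence rate of preconditioned eigensolvers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knyazev and Neymeyr proved that each step of a preconditioned gradient eigensolver reduces a natural error measure by a factor $1-\Theta(1/\kappa)$. Here $\kappa$ combines the quality of the preconditioner with the spectral gap. We keep their error measure and their assumption on the preconditioner, and assume only that the initial Rayleigh quotient exceeds the second eigenvalue. We prove that the generalized Davidson method then satisfies the exact Chebyshev bound, with rate $1-\Theta(1/\sqrt\kappa)$ and no remainder terms. No method working in the generalized Krylov space has a better bound. We also determine the worst-case rate of LOPCG, the single-vector LOBPCG method. It is $1-8/\kappa+O(\kappa^{-2})$, so the conjectured conjugate-gradient rate of that method fails in the worst case.

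## 1. Setting and previous results

Let $A,B,T$ be real symmetric or complex Hermitian $n\times n$ matrices, with $A$ and $T$ positive definite. Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of the pencil $B-\mu A$. Put
$$\mu(x)=\frac{x^*Bx}{x^*Ax},\qquad r(x)=Bx-\mu(x)Ax.$$
As in [1], the only assumption on the preconditioner $T$ is
$$(1-\gamma)T^{-1}\preceq A\preceq(1+\gamma)T^{-1},\qquad 0\le\gamma<1. \tag{1}$$
For an index $i$ with $\mu_i>\mu_{i+1}$, define
$$\Delta(x)=\frac{\mu_i-\mu(x)}{\mu(x)-\mu_{i+1}},\quad K=\frac{1+\gamma}{1-\gamma},\quad L=\frac{\mu_i-\mu_n}{\mu_i-\mu_{i+1}},\quad \kappa=KL,\quad q=\frac{\kappa-1}{\kappa+1}.$$
**Unless stated otherwise, $i=1$.** We exclude the trivial case $\kappa=1$. Let $\tau_m=\tau_m(\kappa)$ be the value at $1/q$ of the Chebyshev polynomial of degree $m$:
$$\tau_m=\frac12\left[\Big(\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\Big)^m+\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^m\right].$$

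**One-step bounds.** Suppose $\mu_{i+1}<\mu(x)\le\mu_i$, for any $i$. The main theorem of [1] (see also [2, 3]) states that $x'=x+Tr(x)/(\mu(x)-\mu_n)$ satisfies
$$\Delta(x')\le\sigma^2\Delta(x),\qquad \sigma=1-\frac{1-\gamma}{L}=1-\frac{1+\gamma}{\kappa}.$$
This is sharp for that iteration, so an improvement must make better use of the vectors $Tr(x)$. Neymeyr [4] replaced $\sigma$ by the sharp factor $q\le\sigma$ for preconditioned steepest descent. To my knowledge, $q^{2m}$ is the best previous non-asymptotic $m$-step factor that assumes only (1) and $\mu(x_0)>\mu_2$. A different starting condition, again with an unaccelerated rate, is treated in [11]. For block gradient methods see [13].

**Accelerated bounds.** For the exact preconditioner, $\gamma=0$, the factor $\tau_m^{-2}$ is classical [5]. Ovtchinnikov [7] proved Krylov-type estimates for the generalized Davidson method, which to my knowledge are asymptotic in the initial error.

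Shao and Chen [9] and Shao, Chen and Bai [10] constructed accelerated short-recurrence methods. The bound in [9] has the form $2(1-1/(2\sqrt{\kappa'}))^m$ with $\kappa'\approx\kappa$. Both methods need starting conditions stricter than $\mu(x_0)>\mu_2$.

**LOPCG.** In this method [6], $x_1$ maximizes $\mu$ on $\operatorname{span}\{x_0,Tr(x_0)\}$, and $x_{k+1}$ maximizes $\mu$ on $\operatorname{span}\{x_{k-1},x_k,Tr(x_k)\}$. On the basis of experiments, Knyazev [6, (5.5)] expected it to converge at the conjugate-gradient rate $1-\Theta(1/\sqrt\kappa)$. This is described as an unproved conjecture in [9, 10]. Ovtchinnikov [8] proved the asymptotic two-step factor $\rho(q)^2$, where
$$\rho(q)=\frac{q^2}{2-q^2}=\frac1{\tau_2}=1-\frac8\kappa+O(\kappa^{-2}).$$

## 2. New results

Call nonzero vectors $x_0,\dots,x_m$ **admissible** if, for $1\le k\le m$, the vector $x_k$ maximizes $\mu$ on some subspace that contains

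- $x_j$ for all $j<k$, and
- $Tr(x_j)$ for all $j<k$ with $k-j$ odd.

The main example is the generalized Davidson method [18], in which $x_k$ maximizes $\mu$ on
$$\operatorname{span}\{x_0,Tr(x_0),\dots,Tr(x_{k-1})\}.$$
Like the iteration of [1], it applies each of $A$, $B$, $T$ once per step. Any three consecutive LOPCG iterates are also admissible.

**Theorem 1 (Chebyshev bound).** Assume (1), and let $x_0,\dots,x_m$ be admissible.

(a) If $\mu(x_0)>\mu_2$, then
$$\Delta(x_m)\le\frac{\Delta(x_0)}{\tau_m^2}\le4\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^{2m}\Delta(x_0). \tag{2}$$

(b) More generally, let $\mu_{i+1}<\mu(x_0)\le\mu_i$, and let $\mathcal W=\operatorname{span}\{x_j,Tr(x_j):0\le j\le m\}$. Suppose that no Ritz value on $\mathcal W$ exceeds $\mu_i$ and that at most one exceeds $\mu_{i+1}$. Then (2) holds with index $i$.

For $m=1$, part (a) is Neymeyr's bound. For every $m\ge2$ it is strictly better. For example, let $K=10$ and $L=1000$. To guarantee a reduction of $\Delta$ by $10^{-8}$, the bound of [1] needs about 50,700 steps, that of [4] about 46,100, and (2) needs 496.

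The bound applies to each cycle of a restarted Davidson method that retains its current vector. A cycle of $\lceil\sqrt\kappa\rceil$ steps divides $\Delta$ by at least $\cosh^22>14$.

Following [6], let $\mathcal K_m(x_0)$ be the generalized Krylov space. It is spanned by all products of at most $m$ factors $TA$ and $TB$, in any order, applied to $x_0$. It contains the $m$-th iterate of the fixed-step, steepest descent, LOPCG and Davidson methods, and its dimension can be exponential in $m$.

**Theorem 2 (optimality).** Fix $\gamma\in[0,1)$, $L>1$ and $m\ge1$. There are real matrices $A,B,T$ with these parameters and the following property. For each $\varepsilon>0$ there are vectors $x_0$, with $\Delta(x_0)>0$ arbitrarily small, such that
$$\Delta(y)\ge(1-\varepsilon)\,\frac{\Delta(x_0)}{\tau_m^2}\qquad\text{for all }y\in\mathcal K_m(x_0)\text{ with }\mu(y)>\mu_2.$$

So the Davidson method attains the best worst-case factor possible in $\mathcal K_m(x_0)$.

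**Theorem 3 (worst-case rate of LOPCG).**

(a) If (1) holds and $\mu(x_0)>\mu_2$, then LOPCG satisfies
$$\Delta(x_{k+2})\le\rho(q)^2\Delta(x_k)\qquad\text{for all }k\ge0.$$

(b) Let $\gamma\in(0,1)$, $A=I_5$ and $B=\operatorname{diag}(1,0,0,0,0)$, so that $\kappa=K$. Let $D>0$ and
$$0<\rho'<\rho(p_*),\qquad p_*=\frac{\kappa-1}{\kappa+1+1/D}.$$
There are a real $T$ satisfying (1) and a vector $x_0$ with $\Delta(x_0)=D$ such that LOPCG satisfies
$$\Delta(x_{k+1})\ge\rho'\Delta(x_k)>0\qquad\text{for all }k\ge1.$$

Since $p_*\to q$ as $D\to\infty$, the supremum of $\limsup_k\Delta(x_k)^{1/k}$ over all problems with a given $\kappa$, and all starts with $\mu(x_0)>\mu_2$, is exactly $\rho(q)$. For every $\kappa>1$, this exceeds the conjugate-gradient rate $\big((\sqrt\kappa-1)/(\sqrt\kappa+1)\big)^2$. Moreover,
$$\rho(p_*)\ge1-4(1-p_*)>1-\frac{8+4/D}{\kappa}.$$
Hence no initial accuracy that is independent of $\kappa$ guarantees a rate $1-c/\sqrt\kappa$.

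The preprint [12] states an asymptotic two-step factor strictly smaller than $\rho(q)^2$ for unpreconditioned LOPCG. Theorem 2, with $m=2$ and $\gamma=0$, shows that such a factor cannot hold for all starting vectors.

Multiple and clustered eigenvalues are covered by a block version. Let $X_0$ be an $A$-orthonormal Ritz basis of an $s$-dimensional subspace. For $k\ge1$, let $X_k$ consist of $s$ leading $A$-orthonormal Ritz vectors on a subspace that contains

- the columns of $X_j$ for all $j<k$, and
- their preconditioned residuals whenever $k-j$ is odd.

This includes the block Davidson method and, for $m=2$, LOBPCG. Let $\theta_{k,1},\dots,\theta_{k,s}$ be the Ritz values belonging to $X_k$.

**Theorem 4 (blocks).** Assume (1) and $\mu_s>\mu_{s+1}$. Put
$$t_k=\frac{\sum_{l=1}^s(\mu_l-\theta_{k,l})}{\mu_s-\mu_{s+1}},\qquad L_s=\frac{\sum_{l=1}^s(\mu_l-\mu_{n+1-l})}{\mu_s-\mu_{s+1}}.$$
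If $t_0<1$ and $KL_s>1$, then
$$\frac{t_m}{1-t_m}\le\frac1{\tau_m(KL_s)^2}\,\frac{t_0}{1-t_0}.$$

## 3. A Gram matrix inequality

The usual polynomial argument is unavailable, because $TA$ and $TB$ need not commute and the shift $\mu(x_k)$ changes at every step. We use orthogonality relations and Gram matrices instead, in the spirit of performance estimation in convex optimization [15]. The main step is an entrywise division of two matrices that cancels all unknown inner products.

Let $C$ be a Hermitian operator on a finite-dimensional space, and let $x_0,\dots,x_m$ be nonzero vectors. Put
$$t_k=\frac{x_k^*Cx_k}{x_k^*x_k},\qquad r_k=(C-t_k)x_k,$$
and assume
$$x_j^*r_k=0\qquad(j\le k). \tag{3}$$
Define $X=[x_0,\dots,x_m]$, $R=(r_j^*r_k)$ and $S=\operatorname{diag}((-1)^j)$. For a real function $f$, let $G[f]$ be the Hermitian matrix
$$G[f]_{jk}=f(t_{\max(j,k)})\,x_j^*x_k.$$

For every monic real quadratic polynomial $f$,
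$$X^*f(C)X=R+G[f]. \tag{4}$$
To see this, let $j\le k$ and write $f(t)=(t-t_j)(t-t_k)+c(t-t_k)+f(t_k)$ with a constant $c$. By (3), the middle term contributes nothing to $x_j^*f(C)x_k$. The entries with $j>k$ follow by symmetry.

**Proposition 5.** Let $K,L\ge1$ and $\kappa=KL>1$. In addition to (3), suppose that

- $0\preceq C\preceq LI$, and $C$ has at most one eigenvalue below $1$, counted with multiplicity;
- $1>t_0\ge\dots\ge t_m$;
- the matrix $N=S\,G[t(1-t)]\,S$ satisfies $N\preceq KR$.

Then the numbers $\delta_k=t_k/(1-t_k)$ satisfy $\delta_m\le\delta_0/\tau_m(\kappa)^2$.

**Proof.** We may assume $m\ge1$.

*Step 1: two matrices.* Define
$$U=K\,G[t(L-t)]-N,\qquad W=K\,G[(1-t)(L-t)]+N.$$
From $N\preceq KR$ and (4),
$$U\succeq K\,X^*C(L-C)X\succeq0,\qquad W\preceq K\,X^*(C-1)(C-L)X.$$
The operator $(C-1)(C-L)$ has at most one positive eigenvalue. Hence so does $W$.

For $\chi=\pm1$, put $w_\chi(t)=K(L-t)+\chi t=\kappa-(K-\chi)t$. With $t=t_{\max(j,k)}$ and $\chi=(-1)^{j+k}$, the entries are
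$$U_{jk}=t\,(w_\chi(t)-\chi)\,x_j^*x_k,\qquad W_{jk}=(1-t)\,w_\chi(t)\,x_j^*x_k. \tag{5}$$
For $0\le t<1$ we have $w_+(t)-1=K(L-t)-(1-t)>0$, because $KL>1$. Thus
$$1<w_+(t_k)\le\kappa, \tag{6}$$
and $W$ has positive diagonal. No off-diagonal entry of $W$ vanishes. Otherwise $W$ would have a positive definite $2\times2$ principal submatrix, and hence two positive eigenvalues.

We also have
$$0<w_-(t_k)\le\kappa\qquad(k\ge1). \tag{7}$$
The upper bound is clear. If $w_-(t_k)\le0$, then $K'=t_k/(L-t_k)\ge K$. Since $R\succeq0$, all hypotheses remain true with $K'$ in place of $K$. The corresponding matrix $W$ has a zero in position $(k-1,k)$, which we have just excluded.

*Step 2: the matrix $(1/W_{jk})$ is positive semidefinite.* This is a known property of matrices with one positive eigenvalue; see [14] for the case of positive entries. We include the proof.

Write $W=aa^*-Y$ with a vector $a$ and $Y\succeq0$. The positive diagonal gives $|a_j|^2>Y_{jj}\ge0$. The matrix $Z_{jk}=Y_{jk}/(a_j\bar a_k)$ is positive semidefinite with diagonal entries below $1$, so all $|Z_{jk}|<1$. Therefore
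$$\frac1{W_{jk}}=\frac1{a_j\bar a_k}\sum_{l=0}^\infty (Z_{jk})^l.$$
By the Schur product theorem, each term of this series defines a positive semidefinite matrix.

*Step 3: cancellation.* By the Schur product theorem again, $Q=(U_{jk}/W_{jk})$ is positive semidefinite. The inner products in (5) cancel. For $j\le k$,
$$Q_{jk}=\begin{cases}\delta_k\alpha_k,&k-j\text{ even},\\ \delta_k\beta_k,&k-j\text{ odd},\end{cases}\qquad \alpha_k=1-\frac1{w_+(t_k)},\quad \beta_k=1+\frac1{w_-(t_k)}.$$
Here $\beta_k$ occurs only for $k\ge1$. By (6) and (7), $0<\alpha_k\le1-1/\kappa$ and $\beta_k\ge1+1/\kappa$. Hence
$$\beta_k\ge z\alpha_k,\qquad z=\frac{\kappa+1}{\kappa-1}.$$
Also $\alpha_0\le\alpha_m$, since $w_+$ is nonincreasing.

*Step 4: a Chebyshev test vector.* Put $c_0=1$, $c_k=2\tau_k$ for $0<k<m$, and $c_m=\tau_m$. For $1\le k\le m$ define
$$b_k=z\sum_{j<k,\ k-j\text{ odd}}c_j\;-\sum_{j<k,\ k-j\text{ even}}c_j.$$
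Then $b_1=z=\tau_1$ and $b_2=2z^2-1=\tau_2$. For $k\ge3$, the Chebyshev recurrence gives
$$b_k-b_{k-2}=2z\tau_{k-1}-2\tau_{k-2}=\tau_k-\tau_{k-2}.$$
So $b_k=\tau_k$ for all $1\le k\le m$. Since all $c_j>0$ and $\beta_k\ge z\alpha_k$,
$$0\le(Sc)^*Q(Sc)\le\delta_0\alpha_0+\sum_{k=1}^m\delta_k\alpha_kc_k(c_k-2b_k)=\delta_0\alpha_0-\tau_m^2\delta_m\alpha_m.$$
The claim follows from $0<\alpha_0\le\alpha_m$. ∎

## 4. Proofs of the upper bounds

Replace $x$, $B$, $T$ by $A^{1/2}x$, $A^{-1/2}BA^{-1/2}$, $A^{1/2}TA^{1/2}/(1-\gamma)$. This preserves the Rayleigh quotients and admissibility. We may therefore assume
$$A=I,\qquad I\preceq T\preceq KI.$$
For a positive semidefinite matrix $M$, write $\|v\|_M^2=v^*Mv$.

**Proof of Theorem 1.** For $i=1$, the Ritz value hypotheses of (b) hold by Cauchy interlacing. So it suffices to prove (b).

Put $C=(\mu_iI-B)/(\mu_i-\mu_{i+1})$ and use the notation of Section 3. Then $\delta_k=\Delta(x_k)$, and $r_k$ is a constant multiple of $r(x_k)$. Admissibility gives $1>t_0\ge\dots\ge t_m$.

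The residual of a Ritz vector is orthogonal to its trial space. Hence (3) holds, and
$$r_j^*Tr_k=0\qquad(k-j\text{ odd}). \tag{8}$$
The matrix $C$ has no eigenvalue in $(0,1)$, so $C(C-1)\succeq0$. By (4),
$$G[t(1-t)]\preceq R. \tag{9}$$
This is a matrix form of the Temple inequality used in [1].

Let $P$ be the orthogonal projector onto $\mathcal W$, and let $\tilde C=PC|_{\mathcal W}$. By hypothesis, $0\preceq\tilde C\preceq LI$, and $\tilde C$ has at most one eigenvalue below $1$. With respect to $\tilde C$, the vector $x_k$ has Rayleigh quotient $t_k$ and residual $Pr_k$, and (3) still holds. Let $\tilde R$ be the Gram matrix of the vectors $Pr_k$.

For arbitrary scalars $v_k$, put $r=\sum v_kr_k$ and $r'=\sum(-1)^kv_kr_k$. By (8), $\|r'\|_T=\|r\|_T$. Since $Tr\in\mathcal W$,
$$\|r\|_T^2=(Pr)^*Tr\le\|Pr\|_T\|r\|_T.$$
Consequently
$$\|r'\|^2\le\|r'\|_T^2=\|r\|_T^2\le\|Pr\|_T^2\le K\|Pr\|^2.$$
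This says $SRS\preceq K\tilde R$. Together with (9), it gives $N\preceq K\tilde R$. Proposition 5, applied to $\tilde C$, proves (2). ∎

**Proof of Theorem 3(a).** The triple $x_k,x_{k+1},x_{k+2}$ is admissible, and $\mu(x_k)\ge\mu(x_0)>\mu_2$. Apply Theorem 1(a) with $m=2$. ∎

**Proof of Theorem 4.** We work on the $s$-th exterior power, where
$$\langle u_1\wedge\dots\wedge u_s,\;v_1\wedge\dots\wedge v_s\rangle=\det(u_h^*v_l).$$
Define
$$\mathbf B(v_1\wedge\dots\wedge v_s)=\sum_l v_1\wedge\dots\wedge Bv_l\wedge\dots\wedge v_s.$$
The eigenvalues of $\mathbf B$ are the sums of $s$ eigenvalues of $B$ with distinct indices. Put $g=\mu_s-\mu_{s+1}$ and $C=(\mu_1+\dots+\mu_s-\mathbf B)/g$. Then $C$ has the simple eigenvalue $0$, and its other eigenvalues lie in $[1,L_s]$.

Let $x_{k,l}$ be the columns of $X_k$, and let $r_{k,l}=r(x_{k,l})$. The vector $x_k=x_{k,1}\wedge\dots\wedge x_{k,s}$ has Rayleigh quotient $t_k$ with respect to $C$. These numbers are nonincreasing by interlacing. The residual of $x_k$ is
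$$r_k=-\frac1g\sum_l r_{k,l}\wedge y_{k,l},\qquad y_{k,l}=(-1)^{l-1}\bigwedge_{h\ne l}x_{k,h}.$$

For $j\le k$, the vector $r_{k,l}$ is orthogonal to every column of $X_j$. Expanding the determinants along the column belonging to $r_{k,l}$ gives (3), and also
$$\langle r_{j,h}\wedge y_{j,h},\,r_{k,l}\wedge y_{k,l}\rangle=(r_{j,h}^*r_{k,l})\,\langle y_{j,h},y_{k,l}\rangle.$$
Thus $R$ is also the Gram matrix of the tensors $\hat r_k=g^{-1}\sum_l r_{k,l}\otimes y_{k,l}$.

Let $R_T$ be the Gram matrix of these tensors in the inner product given by $T\otimes I$. Then $R\preceq R_T\preceq KR$. For odd $k-j$, all products $r_{j,h}^*Tr_{k,l}$ vanish, so $SR_TS=R_T$. Hence $SRS\preceq KR$.

Inequality (9) holds as before, so $N\preceq KR$. Proposition 5 with $L=L_s$ completes the proof. ∎

## 5. Proof of Theorem 2

We construct $T=T_1\oplus T_2$ and $C=C_1\oplus C_2$ with two properties:

- $I\preceq T\preceq KI$;
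- $C$ has the simple eigenvalue $0$, and its other eigenvalues lie in $[1,L]$ and include both endpoints.

Then $A=I$, $B=LI-C$ and the preconditioner $(1-\gamma)T$ have the required parameters. We have $\Delta(y)=y^*Cy/y^*(I-C)y$. The space $\mathcal K_m(x_0)$ consists of the vectors $F(T,TC)x_0$, where $F$ is a polynomial of degree at most $m$ in two noncommuting variables.

Put
$$\ell(h)=1+\frac{(K-1)(h-1)}{\kappa-1},\qquad a=\ell(0).$$

**The second block** uses the classical worst case for conjugate gradients [16]. Let $h_0,\dots,h_m$ be the extremal points of the degree-$m$ Chebyshev polynomial on $[1,\kappa]$. Let $H=\operatorname{diag}(h_j)$, and put
$$T_2=\ell(H),\qquad C_2=H\,\ell(H)^{-1}.$$
On $[1,\kappa]$, the function $\ell(h)$ runs monotonically from $1$ to $K$, and $h/\ell(h)$ runs monotonically from $1$ to $L$.

Let $\lambda_j$ be the value at $0$ of the $j$-th Lagrange basis polynomial for these nodes. The $\lambda_j$ alternate in sign, so interpolating the Chebyshev polynomial gives $\sum|\lambda_j|=\tau_m$. Choose a vector $e$ with $(C_2)_{jj}e_j^2=|\lambda_j|/\tau_m$. Then $\|e\|_{C_2}=1$. For every polynomial $p$ of degree at most $m$, Cauchy–Schwarz gives
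$$|p(0)|^2=\Big|\sum_j\lambda_jp(h_j)\Big|^2\le\tau_m^2\,\|p(H)e\|_{C_2}^2. \tag{10}$$

**The first block** will have a unit vector $u$ spanning $\ker C_1$, and a linear functional $f$ such that
$$f\big(F(T_1,T_1C_1)u\big)=F(a,0)\qquad(\deg F\le m). \tag{11}$$
If $K=1$, then $a=1$, and the $1\times1$ matrices $T_1=1$, $C_1=0$ suffice.

Suppose $K>1$. Take an orthonormal basis $b_w$ indexed by the words $w$ in two letters $\mathsf t,\mathsf c$ that have length at most $2m$ and are either empty or end in $\mathsf t$. Let $u=b_\emptyset$. Define $E_{\mathsf t}b_w=b_{\mathsf tw}$ and $E_{\mathsf c}b_w=b_{\mathsf cw}$, with value $0$ when the new word is not an index. Put
$$T_1=\tfrac{1+K}2I+\zeta(E_{\mathsf t}+E_{\mathsf t}^*),\qquad C_1=\tfrac{1+L}2(I-uu^*)+\zeta(E_{\mathsf c}+E_{\mathsf c}^*).$$
Then $C_1u=0$, and the required spectral inclusions hold for small $\zeta>0$.

For every index word $w$, the vector $w(T_1,C_1)u$ equals $\zeta^{|w|}b_w$ plus a combination of basis vectors with shorter words. These vectors are therefore linearly independent.

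A monomial in $(T_1,T_1C_1)$ with rightmost factor $T_1C_1$ annihilates $u$, and it also vanishes at $(a,0)$. The other monomials of degree at most $m$ spell distinct index words. We can therefore prescribe $f$ on their values at $u$ so that (11) holds.

In both cases $f(u)=1$, so the functional $v\mapsto u^*v-f(v)$ vanishes on $\ker C_1$. Hence there is a constant $M$ with
$$|u^*v-f(v)|\le M\|v\|_{C_1}\quad\text{for all }v. \tag{12}$$

**Conclusion.** Let $x_0=u\oplus\eta e$. Every $y\in\mathcal K_m(x_0)$ has the form $y=y_1\oplus\eta\,p(H)e$, where $p(h)=F(\ell(h),h)$ and $f(y_1)=F(a,0)=p(0)$. By (10), (12) and Cauchy–Schwarz,
$$|u^*y_1|^2\le\big(\tau_m\|p(H)e\|_{C_2}+M\|y_1\|_{C_1}\big)^2\le\big(\tau_m^2/\eta^2+M^2\big)\,y^*Cy.$$
If $\mu(y)>\mu_2$, then $0<y^*(I-C)y\le|u^*y_1|^2$. Therefore
$$\Delta(y)\ge\frac{\eta^2}{\tau_m^2+M^2\eta^2}.$$
Since $\Delta(x_0)=\eta^2(1+O(\eta^2))$, every sufficiently small $\eta>0$ works. ∎

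## 6. Proof of Theorem 3(b)

It is classical that conjugate gradients with an incorrect initial direction can converge only linearly [17]. We show that one ordinary LOPCG step can produce such a state. An almost conserved quantity then keeps the convergence slow forever.

Choose $p\in(0,p_*)$ with $\rho:=\rho(p)>\rho'$, and put $\omega=\sqrt{\rho/(2(1-\rho))}$. Using $1/p^2=(1+\rho)/(2\rho)$ and comparing coefficients, we get
$$\omega^2(1-y)^2+\frac{y^2}{p^2}-y=\frac{(y-\rho)^2}{2\rho(1-\rho)}\qquad(y\in\mathbb R). \tag{13}$$
On Euclidean $\mathbb R^4$, define
$$\Sigma=\operatorname{diag}(1,1,-1,-1),\qquad H=I-p\Sigma,\qquad J(v_1,v_2,v_3,v_4)=(-v_2,v_1,-v_4,v_3).$$
For every $v$, the vector $Jv$ is orthogonal to $v$ and $\Sigma v$, and $|Jv|=|\Sigma v|=|v|$. Put
$$a_0=\Big(\sqrt{\tfrac{1+p}2},\,0,\,\sqrt{\tfrac{1-p}2},\,0\Big),\qquad a_1=\frac\rho p\Sigma a_0+\omega(1-\rho)Ja_0,\qquad b=\frac{a_0-a_1}{\sqrt{1-\rho}}.$$
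We have $|a_0|=1$ and $\langle a_0,\Sigma a_0\rangle=p$. With (13) at $y=\rho$, this gives
$$|a_1|^2=\langle a_0,a_1\rangle=\rho,\qquad\langle a_1,Ha_0\rangle=0,\qquad|b|=1,\qquad b\perp a_1. \tag{14}$$
Also,
$$(1-\rho)\langle b,\Sigma b\rangle=p-2\rho/p+\rho p=0. \tag{15}$$

**Lemma 6.** Fix $M,\varepsilon>0$. The following holds for all sufficiently small $\eta>0$. Let $e_0=\eta a_0$ and $e_1=\eta a_1$. For $k\ge1$, let $e_{k+1}$ be the point of least norm in
$$e_k+\operatorname{span}\{d_k,\;e_k-e_{k-1}\},$$
where the $d_k$ are any vectors with $|d_k-He_k|\le M|e_k|^2$. Then, for all $k\ge0$,
$$e_k\ne0\qquad\text{and}\qquad\Big|\frac{|e_{k+1}|^2}{|e_k|^2}-\rho\Big|\le\varepsilon.$$

**Proof.** We may assume $\varepsilon<\frac12\min(\rho,1-\rho)$. The constants in $O(\cdot)$ below depend only on $p$ and $M$.

Put $d_0=He_0$ and $s_k=e_{k+1}-e_k$. We have $|e_k|\le\eta$ for all $k$. Minimality and (14) give
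$$e_{k+1}\perp d_k,\,s_k\quad(k\ge0),\qquad e_{k+1}\perp s_{k-1}\quad(k\ge1). \tag{16}$$
If $e_k\neq0$ and $\eta$ is small, then
$$\langle e_k,d_k\rangle\ge\tfrac12(1-p)|e_k|^2>0, \tag{17}$$
and so $s_k\ne0$. For such $k$, define
$$\rho_k=\frac{|e_{k+1}|^2}{|e_k|^2},\qquad\omega_k=\frac{\langle Je_k,e_{k+1}\rangle}{|s_k|^2}.$$
Then $|s_k|^2=(1-\rho_k)|e_k|^2$, $\rho_0=\rho$ and $\omega_0=\omega$.

*The quantity $\omega_k$ controls $\rho_k$.* From $e_{k+1}\perp d_k$ we get
$$\langle e_{k+1},\Sigma e_k\rangle=|e_{k+1}|^2/p+O(|e_k|^3).$$
Bessel's inequality for $e_{k+1}$ and the orthogonal pair $Je_k,\Sigma e_k$ now gives
$$\omega_k^2(1-\rho_k)^2+\rho_k^2/p^2\le\rho_k+O(\eta).$$
By (13),
$$(\rho_k-\rho)^2\le|\omega_k^2-\omega^2|+O(\eta). \tag{18}$$

*The quantity $\omega_k$ is almost conserved.* For $k\ge1$, write $s_k=\xi d_k+\nu s_{k-1}$. By (16), $s_k\perp s_{k-1}$. Taking inner products with $e_k$, $e_{k-1}$ and $Je_k$ gives
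$$\begin{aligned}
-|s_k|^2&=\xi\langle e_k,d_k\rangle,\\
-|s_k|^2&=\xi\langle e_{k-1},d_k\rangle-\nu|s_{k-1}|^2,\\
\omega_k|s_k|^2&=\xi\langle Je_k,d_k\rangle+\nu\,\omega_{k-1}|s_{k-1}|^2.
\end{aligned}$$
Eliminating $\xi$ and $\nu$, we obtain
$$\omega_k-\omega_{k-1}=-\frac{\omega_{k-1}\langle e_{k-1},d_k\rangle+\langle Je_k,d_k\rangle}{\langle e_k,d_k\rangle}. \tag{19}$$
Both inner products in the numerator are $O(|e_{k-1}|^3)$. For the first, subtract $\langle d_{k-1},e_k\rangle=0$ and use the symmetry of $H$. For the second, use $Je_k\perp He_k$.

*Induction.* Let $k\geq1$, and suppose $|\rho_j-\rho|\le\varepsilon$ for all $j<k$. Then, for $1\le j\le k$,
$$\frac\rho2|e_{j-1}|^2\le|e_j|^2\le\frac{1+\rho}2|e_{j-1}|^2,\qquad|\omega_{j-1}|\le\frac1{1-\rho_{j-1}}\le\frac2{1-\rho}.$$
In particular $e_k\ne0$. By (17) and (19), $|\omega_j-\omega_{j-1}|=O(|e_{j-1}|)$. Summing a geometric series gives $\omega_k-\omega=O(\eta)$, uniformly in $k$.

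By (18), $(\rho_k-\rho)^2=O(\eta)$. This is at most $\varepsilon^2$ once $\eta$ is below a threshold independent of $k$. ∎

**The eigenvalue iteration.** Consider preconditioners
$$T_w=\begin{pmatrix}\theta&w^{\mathsf T}\\ w&H\end{pmatrix},\qquad\theta=1-p+p/D,\quad w\in\mathbb R^4.$$
For $x=(1,e)$ we have $\mu(x)=1/(1+|e|^2)$ and $\Delta(x)=|e|^2$. The residual is $r(x)=-\mu(x)\,(-|e|^2,e)$. Subtracting a multiple of $x$ from $T_w(-|e|^2,e)$ leaves $(0,d(e))$, where
$$d(e)=He+\theta|e|^2e-(|e|^2I+ee^{\mathsf T})w. \tag{20}$$
Vectors with first coordinate $0$ have $\mu=0$, so they are never selected. In the coordinate $e$, LOPCG therefore minimizes $|e|$ over the affine space through the current point with directions $d(e)$ and the previous step. The first step uses only $d(e)$.

Put $\Pi=(I-\Sigma)/2$. By (15), $|\Pi b|^2=1/2$. Let $w_0=2p\,\Pi b/\sqrt D$, and let $Y$ be the $4\times5$ matrix $\Pi\,[\,b/\sqrt D,\ I\,]$. Then
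$$T_{w_0}=(1-p)I+2p\,Y^{\mathsf T}Y,\qquad\|Y\|^2=1+\frac1{2D}.$$
The spectrum of $T_{w_0}$ lies in $[1-p,\;1+p+p/D]$. Since $p<p_*$, its condition number is strictly less than $K$.

Furthermore $Y(-D,\sqrt D\,b)=0$. So for $w=w_0$,
$$d(\sqrt D\,b)=\lambda b,\qquad\lambda=(1-p)(1+D)\sqrt D>0.$$

For small $\eta>0$, put
$$\hat e=\eta a_1+\sqrt{D-\rho\eta^2}\;b,\qquad x_0=(1,\hat e).$$
By (14), $\Delta(x_0)=D$. Choose $w$ so that $d(\hat e)=\lambda b$. By (20), this is a linear system for $w$ with the positive definite matrix $DI+\hat e\hat e^{\mathsf T}$. Its solution tends to $w_0$ as $\eta\to0$.

For small $\eta$, the matrix $T_w$ is therefore positive definite with condition number less than $K$. A positive multiple $T$ of $T_w$ satisfies (1), and this scaling does not change LOPCG. Also $|d(e)-He|\le M|e|^2$ for $|e|\le1$, with $M$ independent of $\eta$.

The first LOPCG step minimizes $|e|$ on the line $\hat e+\mathbb Rb$. Since $b\perp a_1$, it gives $x_1=(1,\eta a_1)$. This step is a nonzero multiple of $b$, as is the difference $e_1-e_0$ in Lemma 6.

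Hence $x_k=(1,e_k)$ for all $k\ge1$, where $(e_k)$ is the sequence of Lemma 6 with $d_k=d(e_k)$. Applying the lemma with $\varepsilon=\rho-\rho'$ proves Theorem 3(b). ∎

## 7. Scope

The results assume exact arithmetic and a fixed preconditioner. The Davidson method stores a growing basis, unlike the methods of [1, 9, 10].

For $i\ge2$, Theorem 1 has a hypothesis on the second Ritz value that the one-step bounds do not need. I do not know whether it can be dropped for the Davidson method. Theorem 4 is not claimed to be sharp for $s>1$. Theorem 3(b) is a worst-case statement and does not contradict the fast convergence usually observed for LOPCG.

## References

1. A. V. Knyazev, K. Neymeyr, Gradient flow approach to geometric convergence analysis of preconditioned eigensolvers, *SIAM J. Matrix Anal. Appl.* 31 (2009); arXiv:0801.3099.
2. A. V. Knyazev, K. Neymeyr, A geometric theory for preconditioned inverse iteration III, *Linear Algebra Appl.* 358 (2003).
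3. M. E. Argentati, A. V. Knyazev, K. Neymeyr, E. E. Ovtchinnikov, M. Zhou, Convergence theory for preconditioned eigenvalue solvers in a nutshell, *Found. Comput. Math.* 17 (2017); arXiv:1412.5005.
4. K. Neymeyr, A geometric convergence theory for the preconditioned steepest descent iteration, *SIAM J. Numer. Anal.* 50 (2012); arXiv:1108.2365.
5. A. V. Knyazev, Convergence rate estimates for iterative methods for a mesh symmetric eigenvalue problem, *Soviet J. Numer. Anal. Math. Modelling* 2 (1987).
6. A. V. Knyazev, Toward the optimal preconditioned eigensolver: locally optimal block preconditioned conjugate gradient method, *SIAM J. Sci. Comput.* 23 (2001).
7. E. Ovtchinnikov, Convergence estimates for the generalized Davidson method for symmetric eigenvalue problems I, II, *SIAM J. Numer. Anal.* 41 (2003).
8. E. Ovtchinnikov, Jacobi correction equation, line search, and conjugate gradients in Hermitian eigenvalue computation I, *SIAM J. Numer. Anal.* 46 (2008).
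9. N. Shao, W. Chen, Riemannian acceleration with preconditioning for symmetric eigenvalue problems, arXiv:2309.05143.
10. N. Shao, W. Chen, Z. Bai, EPIC: a provable accelerated eigensolver based on preconditioning and implicit convexity, arXiv:2401.11786.
11. F. Alimisis, D. Kressner, N. Shao, B. Vandereycken, A preconditioned inverse iteration with an improved convergence guarantee, arXiv:2412.14665.
12. Z. Shen, X. Liang, Local convergence behavior of extended local optimal block preconditioned conjugate gradient method for computing eigenvalues of Hermitian matrices, arXiv:2505.08218.
13. M. Zhou, K. Neymeyr, Convergence rates of individual Ritz values in block preconditioned gradient-type eigensolvers, arXiv:2206.00585.
14. R. B. Bapat, Multinomial probabilities, permanents and a conjecture of Karlin and Rinott, *Proc. Amer. Math. Soc.* 102 (1988).
15. Y. Drori, A. B. Taylor, Efficient first-order methods for convex minimization: a constructive approach, *Math. Program.* 184 (2020).
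16. A. Greenbaum, Comparison of splittings used with the conjugate gradient algorithm, *Numer. Math.* 33 (1979).
17. M. J. D. Powell, Some convergence properties of the conjugate gradient method, *Math. Program.* 11 (1976).
18. R. B. Morgan, D. S. Scott, Generalizations of Davidson's method for computing eigenvalues of sparse symmetric matrices, *SIAM J. Sci. Stat. Comput.* 7 (1986).
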